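# Saturation exponent 3/2 at the transition from limited to unlimited diffusion in energy for stochastic oval billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a randomly driven billiard with restitution coefficient $\gamma$, the saturation speed is believed to diverge as $(1-\gamma)^{-1/2}$. This law is the basis for calling the onset of Fermi acceleration a second-order phase transition. We prove that it is not universal. For mirror-symmetric convex tables in the static-wall approximation we identify two boundary integrals, $D$ and $B$. If $B<0<D$, the stationary speed is of order $(1-\gamma)^{-3/2}$, the susceptibility vanishes at the transition, and the particles circulate in one sense for exponentially long times. If $B>0$, weak dissipation does not suppress the acceleration, and the speed grows as $n^{1/4}$ with the number of collisions. Both cases occur for standard ovals. No assumption of chaos or decorrelation is used.

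## I. Introduction

A billiard consists of particles that fly freely inside a closed curve and are reflected by it. When the curve oscillates, the energy can grow without bound, which is known as Fermi acceleration (FA). The Loskutov–Ryabov–Akinshin conjecture predicts FA whenever the static table is chaotic [1], and FA is also seen in the driven ellipse [2]. Inelastic collisions were found to suppress it in elliptical and oval tables [3,4], where the speed levels off at a value $V_{sat}$.

For an oval whose wall has a random phase, simulations and an averaged energy balance give $V_{sat}\propto(1-\gamma)^{-1/2}$ [5]. Silveira, da Fonseca, Schmelcher, Ladeira and Leonel [6] proposed $\sigma=1/V_{sat}$ as an order parameter. They found that the susceptibility $\chi=\partial\sigma/\partial\gamma$ diverges at $\gamma=1$ and concluded that the transition is of second order. The same exponent underlies later treatments by a diffusion equation [7] and a recent review [8]. Acceleration in spite of inelastic contact has been reported for a different system, a rough disk driven by a sliding wall [9].

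The averaged balance treats the angle of incidence as independent of the speed, and so it yields the exponent $1/2$ for every table. A convex table, however, has orbits that glide along the wall. These lose very little energy, because only the normal velocity is damped.

In this work we determine the long-time effect of the gliding orbits. The curvature compresses and expands the normal motion once per lap, while the wall heats it unevenly, so the particle can work as a heat engine. The normal motion relaxes in about $(1-\gamma)^{-1}$ collisions, and a lap takes about $V(1-\gamma)^{1/2}$ collisions. The two numbers agree when $V\sim(1-\gamma)^{-3/2}$. We prove that the energy drift has the sign of $D$ well below this speed and the sign of $B$ well above it. When $B<0<D$, this speed sets the plateau.

The mechanism is related to motors driven by nonuniform noise [10] and to billiard heat engines [11]. Our tools are Lazutkin's coordinates [12], perturbed test functions [13], exponential drift estimates [14] and Harris recurrence [15].

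## II. The model

The boundary has polar radius $R(\theta)+A(\theta)\cos t$. Its normal velocity has amplitude $a=AR/\sqrt{R^2+R_\theta^2}$. We assume that $R$ and $a$ are smooth, that $a$ and the curvature $\kappa$ of the curve $R(\theta)$ are positive, and that $R$ and $a$ share a mirror axis.

We use the reflection law of Ref. [6] in the static-wall approximation [16], which keeps the velocity of the wall and neglects its displacement. Let $u>0$ and $w$ be the normal and tangential velocities, so that $V^2=u^2+w^2$. Plain symbols refer to the state just after a collision. The subscripts $-$ and $+$ refer to the instants just before and just after the next one. A collision preserves $w$ and gives

$$u_+=|\gamma u_-+a\zeta|,\qquad \zeta=(1+\gamma)\sin Z, \tag{1}$$

where the phases $Z$ are independent and uniform on $[0,2\pi]$.

When $\gamma u_-+a\zeta<0$, the reflection law would send the particle out of the table, and a convention is needed. The modulus in Eq. (1) is the usual one. We add a rule for slow particles: if $\gamma u_-+a\zeta<0$ and $|w|\le w_0$, the particle leaves with the speed given by Eq. (1), in a uniformly random direction. The constant $w_0>0$ is arbitrary. Without such a rule, a particle launched along a diameter would never leave it.

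We write $\Delta f$ for the change of $f$ over one flight and one collision, and $\mathbb E\Delta f$ for its mean given the present state. In all cases,

$$\mathbb E\Delta V^2=-(1-\gamma^2)u_-^2+\tfrac12(1+\gamma)^2a^2, \tag{2}$$

with $a$ evaluated at the next impact.

With $s$ the arc length, define

$$k=\kappa^{2/3},\quad g=a\kappa^{-1/3},\quad dx=k\,ds,\quad I=u\kappa^{-1/3},\quad y=2I/V,$$

and let $\omega=\operatorname{sign}w$. Primes on functions of position denote $d/dx$, and $\langle\cdot\rangle$ is the average over $x$. Equation (1) becomes $I_+=|\gamma I_-+g(x_+)\zeta|$.

Let $\alpha$ be the acute angle between the velocity and the wall, and put $y_L=4\kappa^{-1/3}\sin(\alpha/2)$. Lazutkin [12] showed that, for small $\alpha$, a flight changes $x$ by $\omega y_L+O(y_L^3)$ and $y_L$ by $O(y_L^4)$. Since $y=y_L(1-ky_L^2/16)^{1/2}$, it follows that

$$\Delta x=\omega y+O(y^2),\qquad I_-=I\,[1+O(y^3)]. \tag{3}$$

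Such a flight preserves $\omega$. By Eq. (3) and compactness, $I_-/I$ is bounded above and away from zero for all angles.

## III. The phase transition

Put $\delta=1-\gamma$. Unless stated otherwise, the positive constants $c$, $C$ and those in $O(\cdot)$ depend only on the table, on $a$ and on $w_0$. We write $f_1\asymp f_2$ for $cf_2\le f_1\le Cf_2$. The observable is that of Ref. [6]: for $M$ particles,

$$V_{rms}^2(n)=\frac1M\sum_{i=1}^M\frac1n\sum_{j=1}^nV_{i,j}^2,\qquad V_{sat}=\lim_{n\to\infty}V_{rms}(n).$$

The two control quantities are

$$D=\langle kg^2\rangle-\langle k\rangle\langle g^2\rangle,\qquad B=\frac{\langle k'\,(g^3)'\rangle}{\langle 1/g\rangle}. \tag{4}$$

**Theorem.** *The following statements hold for all sufficiently small $\delta>0$ and every initial condition.*

*(a) If $D>0$, then $\mathbb P(V_n\le c\,\delta^{-3/2})\le e^{-c/\delta^2}$ for all large $n$.*

*(b) If $B<0$, there is a unique stationary distribution. The limit $V_{sat}$ exists almost surely, equals the stationary root mean square speed, and satisfies $c\,\delta^{-1/2}\le V_{sat}\le C\delta^{-3/2}$.*

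*(c) If $B>0$, then almost surely all limit points of $V_n^4/n$ lie between $8\delta^{-3}(B-C\delta^{1/2})$ and $8\delta^{-3}(B+C\delta^{1/2})$.*

*In particular, $B<0<D$ implies*

$$V_{sat}\asymp(1-\gamma)^{-3/2}. \tag{5}$$

We first prove the theorem, then evaluate $D$ and $B$ for specific ovals, and finally discuss the order parameter and the broken symmetry. The circle has $D=B=0$, so we may assume $k'\not\equiv0$.

**The gliding region.** Let $V_1=\delta^{-7/5}$. For a large constant $K$, define

$$\mathcal G=\{V\ge V_1,\ I\le K/\delta\},\qquad \mathcal S=\mathcal G\cup\{V<V_1\}.$$

In $\mathcal G$ we have $y=O(\delta^{2/5})$, so $I_-\le(1+C\delta^{6/5})I$ and

$$I_+\le(1-\delta/2)K/\delta+2\max g\le K/\delta .$$

A collision can increase $V$ only if $\delta I_-<2\max g$. A particle that crosses $V_1$ upward therefore has $I_+\le2\max g/\delta$ and lands in $\mathcal G$. Hence $\mathcal S$ is invariant.

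If $I>K/\delta$, then $I_-\ge4\max g/\delta$, and the collision lowers $V^2$ by at least a constant. Every trajectory thus enters $\mathcal S$ within a number of collisions determined by its initial speed.

In $\mathcal G$ we use the scaled variables

$$X=\delta^{1/2}I,\qquad H=\delta V^2=\delta w^2+kX^2,\qquad h=\frac{2}{\delta^{3/2}V}.$$

They satisfy $y=\delta hX$ and $\delta h^2=4/(\delta H)$. A collision reads

$$X_+=|\gamma X_-+\delta^{1/2}g(x_+)\zeta|,\qquad \Delta H=k(x_+)(X_+^2-X_-^2). \tag{6}$$

Because $X\le K\delta^{-1/2}$,

$$|\Delta X|\le C\delta^{1/2},\qquad |\Delta H|\le C\delta^{1/2}(1+X)\le C. \tag{7}$$

Suppose that $f(X)$ is even, has a locally Lipschitz second derivative, and obeys $|f^{(j)}|\le C(1+|X|)^{d-j}$ for $j=1,2,3$. Since $\mathbb E\zeta=0$ and $\mathbb E\zeta^2=2+O(\delta)$, Taylor's formula gives

$$\mathbb Ef(X_+)=f(X_-)+\delta\,\mathcal Lf(X_-)+O\big(\delta^{3/2}(1+X)^d\big), \tag{8}$$

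where $\mathcal L=g^2\partial_X^2-X\partial_X$. In particular, throughout $\mathcal G$,

$$\mathbb E\Delta X^8\le\delta\,(C-X^8). \tag{9}$$

**Reaching high speeds.** Fix $u_0=\min(w_0,\min a)/10$, and call an impact *slow* if $u_-<u_0$ and $|w|\le u_0$. We need two facts about a particle that starts with $V<V_*$.

(i) If $\delta^{-1}\le V_*\le\delta^{-5/3}$, the particle reaches $V\ge V_*$ within $CV_*^2$ collisions with probability at least $\exp(-CV_*^{7/5})$.

(ii) For fixed $\delta$ and any $V_*$, each of the events "$V\ge V_*$" and "a slow impact" occurs within a bounded number of collisions with probability bounded below, uniformly in the starting state.

The density of $\zeta$ is at least $1/2\pi$ on $[-1,1]$. Confining one kick to a subinterval of fixed length therefore costs a constant factor in probability. To prove (i) we prescribe $O(V_*^{7/5})$ kicks, stopping as soon as $V\ge V_*$.

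First we wait. By Eq. (2), $\mathbb E\Delta V^2\le-1$ until an impact has $u_-\le C\delta^{-1/2}$. Such an impact occurs within $2V_*^2$ collisions with probability at least $1/2$.

Next we brake, requiring $a\zeta\in[-u_0/2,-u_0/4]$ as long as $u_-\ge u_0$. Each such kick lowers both $I$ and $V^2$ by at least a constant. While $V\ge C\delta^{-2/3}$, the change $O(I^4/V^3)$ of $I$ in a flight is too small to undo this, so that stage lasts $O(\delta^{-1/2})$ collisions. Below that speed, at most $O(\delta^{-4/3})$ braking kicks are possible.

We thus obtain an impact with $u_-<u_0$. If it is slow, then with probability at least $c$ the particle is reinjected with speed in $[2u_0,3u_0]$ and next arrives with $\sin\alpha\le1/4$. In either case we reach an impact with $u_-<u_0$ and $v=|w|>u_0$.

Finally we pump. For a small constant $b>0$, set

$$I_*^2=b\,[v^{6/5}+vf(x)],\qquad f=\max|k'|-\omega k'\ge0 .$$

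At each impact we require $\gamma I_-+g\zeta\in[J,J+b]$, where $J=\min(I_*,\,I_-+\tfrac14\min g)$. As long as $v\ge u_0/2$, this gives $I\le Cb^{1/2}v^{3/5}$, $V\asymp v$ and $y\le Cb^{1/2}v^{-2/5}$. Flights conserve $V^2=v^2+kI^2$ and these collisions conserve $v$, so

$$\Delta(v^2)=-I^2\Delta k+O(I^2y^3),\qquad |\Delta v|\le Cb\,v^{1/5}y. \tag{10}$$

A flight changes $I$ and $I_*$ by $O(b)$, and $\delta I_-=O(b^{1/2})$. The required kicks therefore lie in $[-1,1]$. The target $I_*$ is reached in $O(1+b^{1/2}v^{3/5})$ collisions, during which $v$ changes by a fraction $O(b^{3/2})$.

From then on $I_*\le I\le I_*+b$. Hence $I^2=I_*^2+O(b^{3/2}v)$ and $|\Delta x|\asymp b^{1/2}v^{-2/5}$. For $\Gamma=v^2+bkv^{6/5}=v^2[1+O(b)]$, Eq. (10) gives

$$\Delta\Gamma=-bv\,[fk'+O(b^{1/2})]\,\Delta x .$$

Within one lap $v$ varies by a fraction $O(b)$, so $\Gamma$ gains $bv\,[\oint k'^2dx+O(b^{1/2})]$. Thus $\Gamma^{1/2}$ gains at least $cb$ per lap, which also maintains $v\ge u_0/2$. We need $O(V_*)$ laps of $O(V_*^{2/5})$ collisions each, and (i) follows.

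For (ii) we repeat the construction with $b$ small in terms of $\delta$ and $V_*$. To produce a slow impact we take $f=\max|k'|+\omega k'$ instead. Then $v$ decreases from lap to lap until $v\le u_0$, and at that impact $u_-=O(b^{1/2})<u_0$.

**The lower bound.** We now prove (a). Let $\tilde k=k-\langle k\rangle$. Choose periodic functions $P_1,P_2$ with $P_1'=\tilde kg^2-D$ and $P_2'=\tilde k$. For small constants $\nu,\ell>0$, put $q=(X^2+\ell^2)^{1/2}$ and

$$U=H-(\langle k\rangle+\nu)X^2+\ell^{1/2}q-\frac{2\omega}{h}\,\frac{P_1-P_2X^2}{q}.$$

Consider states in $\mathcal G$ with $h\ge h_1$, where $h_1$ is a large constant. Equations (3), (6) and (8) give

$$\begin{aligned}\delta^{-1}\mathbb E\Delta U={}&2(\tilde k-\nu)(g^2-X^2)+\ell^{1/2}\Big(\frac{g^2\ell^2}{q^3}-\frac{X^2}{q}\Big)\\&-\frac{2X}{q}\big[\tilde k(g^2-X^2)-D\big]+O_\ell\big((h_1^{-1}+\delta^{1/5})(1+X^2)\big).\end{aligned} \tag{11}$$

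The third term comes from the displacement $\Delta x$ in the last term of $U$. The kick changes that term by $O_\ell(\delta(1+X)/h)$ on average. The change $\Delta(1/h)=O(\delta H^{-1/2})$ is also absorbed in the remainder.

The first and third terms of Eq. (11) add up to

$$2D+2\nu(X^2-g^2)+2(1-X/q)\big[\tilde k(g^2-X^2)-D\big].$$

With $\tau=\ell/q$ we have $0\le1-X/q\le\tau^2$, so the last product is at least $-C\tau^2-C\ell^2$. The second term of Eq. (11) is at least $c\ell^{-1/2}\tau^3-\ell^{1/2}X$. Moreover, $c\ell^{-1/2}\tau^3-C\tau^2\ge-C'\ell$ for all $\tau\ge0$. Choosing $\nu$, $\ell$, $1/h_1$ and $\delta$ small, in this order, we obtain

$$\mathbb E\Delta U\ge\delta\,(D+\nu X^2).$$

We also have $|\Delta U|\le C\delta^{1/2}(1+X)\le C$ and $U=H+O(1/\delta)$. Expanding the exponential to second order, we find a constant $\lambda>0$ such that

$$\mathbb E\,e^{-\lambda\Delta U}\le1-c\delta \tag{12}$$

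for all states of $\mathcal S$ with $V_1\le V<V_2$, where $V_2=2\delta^{-3/2}/h_1$. Optional stopping has three consequences.

- Starting from $V\ge2V_1$, the probability of falling below $V_1$ before reaching $V_2$ is at most $\exp[-\lambda(3\delta V_1^2-C/\delta)]\le1/4$.
- The probability of staying between $V_1$ and $V_2$ for $n$ collisions is at most $(1-c\delta)^ne^{C/\delta^2}$. This is below $1/4$ for some $n=O(\delta^{-3})$.
- After a downward crossing of $V_2$, the probability of reaching $V_2/2$ before returning to $V\ge V_2$ is at most $e^{-c/\delta^2}$.

Combine the first two with fact (i) for $V_*=2V_1$. From any state of $\mathcal S$, the particle reaches $V_2$ within $C\delta^{-3}$ collisions with probability at least $\exp(-C\delta^{-49/25})$. Repeating the attempt, we find $T\le\exp(C\delta^{-49/25})$ such that $T$ collisions pass without a visit to $V\ge V_2$ with probability at most $e^{-1/\delta^2}$.

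If $V_n\le V_2/2$, then either the last $T$ collisions contain no such visit, or one of them starts a descent of the third kind. For large $n$, therefore,

$$\mathbb P(V_n\le V_2/2)\le e^{-1/\delta^2}+Te^{-c/\delta^2}.$$

Since $49/25<2$, this proves (a).

**The drift at very high speed.** For small $h$ the drift is of order $\delta h^2$. All terms of order $\delta h$ must therefore be cancelled exactly, at fixed $\delta$.

Let $Qf(X)=\mathbb Ef(\gamma X+\delta^{1/2}\zeta)$. We claim that there are a number $c_\delta=2+O(\delta^{1/2})$ and an even function $\psi=|X|^3/3+r$ with

$$Q\psi-\psi=-\delta\,(|X|^3-c_\delta|X|),\qquad r(0)=0,\qquad |\partial_Xr|\le C\delta^{1/2}(1+X^2). \tag{13}$$

To see this, define $\rho$ by

$$(Q-1)\,|X|^3/3=-\delta(|X|^3-2|X|)+\delta\rho .$$

For $|X|\ge4\delta^{1/2}$, direct expansion shows that $\rho$ is a combination of $|X|^3$ and $|X|$ with coefficients $O(\delta)$. For $|X|\le4\delta^{1/2}$, we have $\rho=O(\delta^{1/2})$ and $\partial_X\rho=O(1)$.

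Let $S_n=\delta^{1/2}\sum_{j<n}\gamma^j\zeta_j$. The invariant law of $Q$ is that of $S_\infty$. It has variance $(1+\gamma)/2$ and a bounded fourth moment, so $\mathbb E|S_\infty|\ge c$. Put

$$c_\delta=2+\frac{\mathbb E\rho(S_\infty)}{\mathbb E|S_\infty|},\qquad \rho_0=\rho-(c_\delta-2)|X|,\qquad r=\delta\sum_{n\ge0}\big[Q^n\rho_0-Q^n\rho_0(0)\big].$$

Since $\rho_0$ has stationary mean zero, $Qr-r=-\delta\rho_0$. This gives the identity in Eq. (13). Furthermore,

$$\partial_Xr=\delta\sum_{n\ge0}\gamma^n\,\mathbb E\,(\partial_X\rho_0)(\gamma^nX+S_n).$$

By the Berry–Esseen inequality, $\mathbb P(|\gamma^nX+S_n|\le4\delta^{1/2})\le C[(1+n)^{-1/2}+\delta^{1/2}]$. Outside that interval $|\partial_X\rho_0|\le C\delta^{1/2}(1+X^2)$. Summing over $n$ proves the bound in Eq. (13).

We need three more functions, defined by

$$\Phi'=c_\delta k'g^2,\qquad G'=\sqrt{\pi/2}\,\big(B/g+k''g^3\big),\qquad \mathcal L\Psi=F,$$

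where $F=B+k''X^4/3-G'|X|$. Mirror symmetry makes $k'g^2$ odd, so $\Phi$ is periodic. The definition of $B$ makes $G$ periodic. The choice of $G'$ gives $F$ zero mean under the centered Gaussian of variance $g^2$. We may therefore take $\Psi$ even in $X$, with $\Psi(x,0)=0$ and

$$\partial_X\Psi=-g^{-2}\int_0^\infty e^{-(2Xz+z^2)/2g^2}F(x,X+z)\,dz\qquad(X\ge0).$$

This function meets the conditions of Eq. (8) with $d=4$, and $|\partial_x\Psi|\le C(1+X^4)$.

For states of $\mathcal G$ with $h\le1$, define

$$W=\delta w^2+\Phi-\omega hk'g^3\psi(X/g)+\omega hG+h^2\Psi .$$

The first term equals $H-kX^2$ and changes only in flight. By Eqs. (3), (8) and (13), the mean increments of the five terms are, in order,

$$\begin{aligned}&-\omega\delta h\,k'X^3,\\&+\omega\delta h\,c_\delta k'g^2X,\\&+\omega\delta h\,k'(X^3-c_\delta g^2X)-\delta h^2k''X^4/3,\\&+\delta h^2G'X,\\&+\delta h^2\,(B+k''X^4/3-G'X).\end{aligned}$$

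In the third line, the first part is due to the kick and the second to the flight. The omitted terms are of four kinds.

- The remainders in Eq. (3), second-order terms in $\Delta x$, and the replacement of $(x_+,X_-)$ by $(x,X)$ contribute $O(\delta^2h^2(1+X^5))$.
- The change of the part containing $r$ during the flight, and the remainder in Eq. (8), contribute $O(\delta^{3/2}h^2(1+X^4))$.
- The change of $\Psi$ during the flight contributes $O(\delta h^3(1+X^5))$.
- The change $\Delta h=O(\delta^2h^3)$ contributes $O(\delta^2h^3(1+X^4))$.

The displayed terms add up to $\delta h^2B$. Hence

$$\mathbb E\Delta W=\delta h^2\Big[B+O\big((h+\delta^{1/2})(1+X^8)\big)\Big]. \tag{14}$$

Estimating term by term, with $X\le K\delta^{-1/2}$, we also have

$$|\Delta W|\le C\delta^{1/2}h\,(1+X^4),\qquad |W-H|\le C\delta^{-2}=O(h^2H). \tag{15}$$

**The upper bound and the stationary state.** We turn to (b). Let $h_0$ be a small constant, and let $H_0=4/(\delta h_0)^2$ be the corresponding energy. By Eq. (15), $|W-H|\le H/4$ for $H\ge H_0/2$.

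On $\mathcal S$, define $\Lambda=\max(W-2H_0,0)^3$ for $H\ge H_0/2$ and $\Lambda=0$ otherwise. Then $\Delta\Lambda=0$ when $H<H_0$, while $W-2H_0\ge H/2$ when $H\ge8H_0$. Taylor's formula and Eqs. (14) and (15) give

$$\delta\,\mathbb E\Delta\Lambda\le-3|B|(H-8H_0)+C(h_0+\delta^{1/2})\,H(1+X^8)\,\mathbf 1_{H\ge H_0}, \tag{16}$$

with $C$ independent of $h_0$.

Let $N=\lceil\delta^{-3/2}\rceil$ and take $n$ large. If $H_n\ge H_0$, backward induction with Eq. (7) shows that the preceding $N$ states lie in $\mathcal G$ and that $H_n\le2H_{n-N}$. We iterate Eq. (9) over these states. Since $(1-\delta)^N\delta^{-4}\le1$, the unconditional means satisfy

$$\mathbb E\big[H_n(1+X_n^8)\mathbf 1_{H_n\ge H_0}\big]\le C\,\mathbb EH_{n-N}.$$

Now we average Eq. (16), sum over $n$ and use $\Lambda\ge0$. For small $h_0$ and $\delta$ the last term is absorbed by the first, and

$$\limsup_{n\to\infty}\frac1n\sum_{j=1}^n\mathbb EV_j^2\le\frac{12H_0}{\delta}=C\delta^{-3}. \tag{17}$$

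It remains to identify the limit. At a slow impact, reinjection produces a speed whose density is bounded below on $[2u_0,3u_0]$. The direction is uniform, so the next impact point has a density bounded below on the whole boundary. A second reinjection then yields a state whose law dominates a multiple of the uniform measure on position, angle and $V\in[3u_0,4u_0]$.

By fact (ii), a finite sum of iterates of the transition kernel dominates a multiple of this measure, uniformly on each set $\{V<V_*\}$. These sets are thus petite in the sense of Ref. [15]. Equation (17) and Fatou's lemma show that almost every trajectory returns infinitely often to one of them, so the chain is Harris recurrent.

A Harris recurrent chain has an invariant measure that is unique up to a factor. If the measure is infinite, the fraction of time spent in a petite set tends to zero. If it is finite, time averages of integrable functions converge almost surely from every initial state [15]. Equation (17) excludes the first case and bounds the stationary mean of $V^2$ by $C\delta^{-3}$.

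Finally, the stationary mean of Eq. (2), denoted by a bar, gives

$$V_{sat}^2\ge\overline{u_-^2}=\frac{1+\gamma}{2(1-\gamma)}\,\overline{a^2}. \tag{18}$$

This completes the proof of (b). Together with (a), it proves Eq. (5).

**Unlimited growth.** To prove (c), fix a small $\delta$ and consider states of $\mathcal G$ with $h\le\delta^{1/2}$. Put $W^\pm=W\pm C_1\delta^{1/2}h^2X^8$, with $C_1$ a large constant. Equations (9) and (14) give

$$\mathbb E\Delta W^-\ge\frac{4(B-C\delta^{1/2})}{\delta H},\qquad \mathbb E\Delta W^+\le\frac{4(B+C\delta^{1/2})}{\delta H}. \tag{19}$$

For the rest of this argument, the constants in $O(\cdot)$ may depend on $\delta$. We have $W^\pm=H+O(1)$ and $\Delta W^\pm=O(H^{-1/2})$. Hence $e^{-\lambda W^-}$ is a supermartingale in this region for some $\lambda=\lambda(\delta)>0$.

The probability of ever falling from an energy $H''$ to a fixed high level $H'$ is therefore $O(e^{-\lambda(H''-H')})$. By fact (ii), every level $H''$ is almost surely reached. It follows that $H_n\to\infty$ almost surely.

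The bound on $\Delta W^\pm$ implies $H_n=O(n^{2/3})$. The increments of $(W^\pm)^2$ then have conditional variance $O(n^{2/3})$, and the strong law for martingales makes their fluctuating part $o(n)$. By Eq. (19), the mean increment of $(W^-)^2$ is at least $8(B-C\delta^{1/2})/\delta-o(1)$. That of $(W^+)^2$ is at most $8(B+C\delta^{1/2})/\delta+o(1)$. Since $H^2=\delta^2V^4$, statement (c) follows. ∎

**Ovals in the two classes.** Consider first the table of Ref. [6], $R=1+\varepsilon\cos p\theta$, in its convex range $0<\varepsilon<1/(1+p^2)$. Put $m=p^2-1$ and $\xi=\cos p\theta$. Then $k=N_1^{2/3}/N_2$ and $ds=N_2^{1/2}d\theta$, where

$$\begin{aligned}N_1&=1+(m+3)\varepsilon\xi+\varepsilon^2(2m+2-m\xi^2),\\N_2&=1+2\varepsilon\xi+\varepsilon^2(m+1-m\xi^2).\end{aligned}$$

Every such table admits an open set of symmetric amplitudes with $B<0<D$, and another with $B>0$. Indeed, for $g=1+\beta\phi(x)$,

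$$D=2\beta\langle\tilde k\phi\rangle+O(\beta^2),\qquad B=-3\beta\langle k''\phi\rangle+O(\beta^2).$$

All pairs of signs are attainable unless $k''$ is proportional to $\tilde k$. In that case $k'^2$ would be a quadratic polynomial in $k$. This is impossible, because $k'^2=(\partial_\theta\ln k)^2/N_2$ is rational in $\xi$, whereas $k$ is algebraic of degree three over the rational functions.

For explicit examples we expand in a small deformation $\varepsilon$. Let $z$ be $x$ rescaled so that $k$ and $g$ have period $2\pi$, with $z=0$ at $\theta=0$. Let $k_j$ and $g_j$ be the coefficients of $\cos jz$ in $k$ and $g/\eta$, where $\eta$ is the driving strength. In both examples below, $k=1+O(\varepsilon)$ and $g/\eta=1+O(\varepsilon^2)$, and the harmonics $j\ge3$ together are $O(\varepsilon^3)$. The same bounds hold for derivatives. Equation (4) then gives

$$\frac D{\eta^2}=g_1k_1+g_2k_2+O(\varepsilon^5),\qquad \frac B{\eta^4}=\frac{3p^2}{2}\,(g_1k_1+4g_2k_2)+O(\varepsilon^5). \tag{20}$$

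The first example needs no tuning. It is a member of the elliptical-oval family [17] that breathes without changing shape:

$$R(\theta,t)=\frac{1+\eta\cos t}{1+\varepsilon\cos2\theta}. \tag{21}$$

Here $p=2$. The polar formula for the curvature gives

$$\begin{aligned}g/\eta&=[(1+\varepsilon\xi)^3(1-3\varepsilon\xi)]^{-1/3}=1+2\varepsilon^2\xi^2+\tfrac83\varepsilon^3\xi^3+O(\varepsilon^4),\\k&=1-2\varepsilon\xi+\varepsilon^2(3\xi^2-4)+O(\varepsilon^3),\\z&=2\theta-3\varepsilon\sin2\theta+O(\varepsilon^2).\end{aligned}$$

To leading order, $g_1=-\varepsilon^3$, $g_2=\varepsilon^2$, $k_1=-2\varepsilon$ and $k_2=-3\varepsilon^2/2$. Therefore

$$D=\tfrac12\eta^2\varepsilon^4[1+O(\varepsilon)],\qquad B=-24\,\eta^4\varepsilon^4[1+O(\varepsilon)].$$

The billiard (21) has the exponent $3/2$ for every sufficiently small $\varepsilon\ne0$.

The second example adds a uniform oscillation to the drive of Ref. [6]:

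$$R(\theta,t)=1+\varepsilon\cos p\theta+\eta\,(1+\mu\cos p\theta)\cos t,\qquad p\ge2 .$$

Now $g/\eta=(1+\mu\xi)(1+\varepsilon\xi)N_1^{-1/3}$ and $z=p\theta+\tfrac13(2m+3)\varepsilon\sin p\theta+O(\varepsilon^2)$. The coefficient $g_1$ is affine in $\mu$ with slope $1+O(\varepsilon)$, and it vanishes at a value $\mu_0=m\varepsilon/3+O(\varepsilon^3)$. For $\mu=\mu_0+\beta\varepsilon^3$, the leading terms are

$$g_1=\beta\varepsilon^3,\quad g_2=\frac{m^2+12m+9}{18}\varepsilon^2,\quad k_1=\frac{2m}{3}\varepsilon,\quad k_2=-\frac{5m^2+21m+9}{18}\varepsilon^2 .$$

By Eq. (20), for small $\varepsilon$ the signs of $D$ and $B$ are those of $\beta-\beta_p$ and $\beta-4\beta_p$, where

$$\beta_p=\frac{(m^2+12m+9)(5m^2+21m+9)}{216\,m}.$$

The exponent is $3/2$ for $\beta_p<\beta<4\beta_p$, and FA survives weak dissipation for $\beta>4\beta_p$.

**Order parameter and broken symmetry.** For $B<0<D$, Eq. (5) gives

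$$\sigma\asymp(1-\gamma)^{3/2},\qquad \chi(1)=-\lim_{\gamma\to1}\frac{\sigma(\gamma)}{1-\gamma}=0 .$$

The order parameter still vanishes continuously, but the susceptibility at the transition is zero. By the criterion of Ref. [6], the transition is not of second order. Equation (2) also gives $\mathbb EV_n^2\le V_0^2+Cn$. A slow ensemble thus needs at least $c(1-\gamma)^{-3}$ collisions to approach the plateau, compared with $(1-\gamma)^{-1}$ in the averaged theory.

Equation (18) shows where that theory fails. The energy balance does produce the exponent $1/2$, but only for the normal velocity. Its share of the stationary energy is of order $(1-\gamma)^2$.

The broken symmetry is the mirror reflection. The stationary distribution is unique, so it gives equal weight to the two senses of rotation. A particle can reverse its sense only when $V<V_1$, and by (a) this has stationary probability at most $e^{-c/\delta^2}$. With probability close to one, a stationary particle therefore keeps its sense for $e^{c/(2\delta^2)}$ collisions. Uniqueness also excludes, in this model, the coexisting attractors that Ref. [6] sought as topological defects.

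## IV. Summary

We have studied weakly inelastic, randomly driven ovals, taking $n\to\infty$ before $\gamma\to1$. For $B<0<D$ the saturation speed is of order $(1-\gamma)^{-3/2}$ and the susceptibility vanishes at the transition. For $B>0$ there is no saturation, and $V_n$ is of order $(1-\gamma)^{-3/4}n^{1/4}$. Neither the exponent $1/2$ nor the second-order character of the transition is therefore universal among ovals. Both depend on how the vibration is distributed relative to the curvature.

Several cases are not settled here. When $B<0$ and $D\le0$, we obtain only the two bounds in (b). The pure $\cos p\theta$ drive simulated in Ref. [6] has an amplitude with zeros and lies outside our hypotheses, so our results do not contradict those simulations. We have not determined the exact crossover time. We have also not included the displacement of the wall, which is known to change transport coefficients [18].
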